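\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\Gdiv}{\Gamma^{\textup{div}}}
\newcommand{\house}[1]{\overline{|#1|}}

\begin{document}

\title{Small algebraic integers in radical extensions of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of R\'emond predicts that adjoining to a number field $k$ all roots of the elements of a finitely generated group $\Gamma$ creates no numbers of small height other than these roots. For $\Gamma \subset \Q^\times$ we prove such a gap for algebraic integers of prime degree over the cyclotomic closure of $k$, uniformly in the prime, with a power mean of the conjugates in place of the Weil height. In particular, there is an absolute constant $c > 0$ such that, for every prime $p$, a non-zero integer of $\Q(\zeta_p, 2^{1/p})$ with house below $1 + c$ is a root of unity times a rational power of $2$. The conjecture itself remains open.
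\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $\Gamma \subset k^\times$ be a finitely generated group. Write $\Gdiv$ for the group of algebraic numbers having a positive power in $\Gamma$. It contains the group $\mu$ of all roots of unity. A conjecture of R\'emond \cite[Conjecture 3.4]{remond} predicts that the Weil height $h$ is bounded away from zero on $k(\Gdiv)^\times \setminus \Gdiv$.

For $\Gamma$ of rank zero this was proved by Amoroso and Dvornicich \cite{ad} when $k = \Q$, and by Amoroso and Zannier \cite{az} in general. The conjecture is open already for $k = \Q$ and $\Gamma = \langle 2 \rangle$. Amoroso \cite{amoroso} obtained the first result in positive rank by allowing only roots whose order is a power of one fixed prime. Conti, Del Corso, Plessis and Terracini \cite{cdpt} have recently proved the following general form of this result, as well as a version for finitely many primes.

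\begin{theorem}
Fix a prime $p$. The height is bounded away from zero on the non-zero elements of $k(\mu, \Gamma^{1/p}, \Gamma^{1/p^2}, \ldots)$ which lie outside $\Gdiv$.
\end{theorem}

The bound here depends on $p$, whereas the conjecture requires one bound for all $p$. The difficulty is visible in the splitting fields $\Q(\zeta_p, 2^{1/p})$. The estimates of Amoroso and Masser \cite{am} for Galois extensions lead to bounds of the shape $c(\epsilon)p^{-\epsilon}$ in these fields. The recent height gap for fields of bounded root discriminant \cite{jt} does not cover them, as their root discriminants tend to infinity.

In this paper we study the question for algebraic integers. Let $\house{\alpha}$ be the house of $\alpha$, that is, the largest absolute value of a conjugate. A non-zero integer has $h(\alpha) \le \log \house{\alpha}$, so the conjecture predicts a positive answer to the following question. Is the house of the non-zero integers of $\Q(\zeta_p, 2^{1/p})$ outside $\langle 2 \rangle^{\textup{div}}$ bounded away from $1$, independently of $p$?

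Cyclotomic integers of small house are well understood through the work of Cassels \cite{cassels} and Loxton \cite{loxton}. Mello \cite{mello} has extended Loxton's theorem to the splitting fields of $X^N - a$. His result applies to the integer multiplied by a factor depending on $N$, and so it does not answer the question.

We show that the answer is yes. More generally, we allow any number field $k$, any finitely generated $\Gamma \subset \Q^\times$ and any integer of $k(\Gdiv)$ of prime degree over $k(\mu)$, and we replace the house by a power mean of fixed finite order. For integers of bounded house this gives the gap in the Weil height that R\'emond predicts. We do not obtain the full conjecture: we treat neither composite degrees nor non-integers, and our bound for the Weil height depends on the house.

In Section \ref{sec:components} we reduce the problem to a question on denominators. The results are stated in Section \ref{sec:results}. Two short sections on notation and known results follow, and the rest of the paper contains the proofs.

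\section{Components of algebraic integers}
\label{sec:components}

From now on $\Gamma \subset \Q^\times$. Let $\ell_1, \ldots, \ell_r$ be the primes occurring in the elements of $\Gamma$, and put $\rho = \ell_1 \cdots \ell_r$ and $L = k(\mu)$. Let $p$ be a prime larger than $2$, $\rho$ and $[k : \Q]$, and let $\zeta$ be a primitive $p$th root of unity. Rational powers of positive numbers are taken to be positive.

\begin{lemma}
\label{lem:kummer}
Let $K \subset k(\Gdiv)$ be an extension of $L$ of degree $p$. Then $K = L(\theta)$, where $\theta \in \Q^\times\Gdiv$ is of the form
\begin{equation}
\label{eq:a}
\theta = a^{1/p}, \qquad a = \ell_1^{e_1} \cdots \ell_r^{e_r} > 1, \qquad 0 \le e_i < p.
\end{equation}
Any $\theta$ of the form \eqref{eq:a} has degree $p$ over $L$.
\end{lemma}

\begin{proof}
Let $b$ be a positive rational which is not a $p$th power. The field $\Q(b^{1/p})$ is not Galois over $\Q$, so $b^{1/p}$ lies outside $\Q(\mu)$ and has degree $p$ over it. Since $[L : \Q(\mu)] < p$, it has degree $p$ over $L$ too. This proves the last claim.

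By Kummer theory $K = L(x)$ for some $x \in \Gdiv$ with $x^p \in L$. After multiplying by a root of unity we have $x > 0$. Let $N \ge 1$ be least with $b = x^N \in \Q$. Then $p \mid N$, since $x \notin L$, and $b$ is not a $p$th power, since $N$ is minimal. Hence $b^{1/p} = x^{N/p} \in \Gdiv$ generates $K$. Removing $p$th powers from $b$ gives $a$.
\end{proof}

Given $a$ as in \eqref{eq:a} and $y \in \Z/p\Z$, put
$$\theta_y = \prod_{i = 1}^r \ell_i^{\{e_iy/p\}},$$
where $\{\cdot\}$ is the fractional part. This is a rational multiple of $\theta^y$. Both $\theta_y$ and $\rho/\theta_y$ are algebraic integers, and $1 \le \theta_y < \rho$.

\begin{definition}
Write $\alpha \in L(\theta)$ as $\sum_y \gamma_y\theta_y$ with $\gamma_y \in L$. The numbers $\pi_y(\alpha) = \gamma_y\theta_y$ are the \emph{components} of $\alpha$.
\end{definition}

Let $\tau \in \Gal(L(\theta)/L)$ send $\theta$ to $\zeta\theta$. Then $\tau^j\alpha = \sum_y \zeta^{jy}\pi_y(\alpha)$, and so
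\begin{equation}
\label{eq:resolvent}
p\,\pi_y(\alpha) = \sum_{j = 0}^{p-1} \zeta^{-jy}\tau^j\alpha.
\end{equation}
Following Cassels \cite{cassels}, we write $M(\alpha)$ for the mean of the squared absolute values of the conjugates of $\alpha$.

\begin{lemma}
\label{lem:parseval}
For $\alpha \in L(\theta)$ we have $M(\alpha) = \sum_y M(\pi_y(\alpha))$. If $M(\alpha) < 2$ and the components of $\alpha$ are algebraic integers, then at most one of them is non-zero.
\end{lemma}

\begin{proof}
For any complex embedding $\iota$, orthogonality of characters gives
$$\frac{1}{p}\sum_j |\iota\tau^j\alpha|^2 = \sum_y |\iota\pi_y(\alpha)|^2.$$
Averaging over $\iota$ gives the first claim. A non-zero algebraic integer $\beta$ has $M(\beta) \ge 1$ by the inequality of arithmetic and geometric means, and the second claim follows.
\end{proof}

Numbers with a single non-zero component are easy to handle (see Lemma \ref{lem:dirichlet}). The obstacle is that the components of an integer may have a denominator $p$. For example, $(\theta - a)^p$ is divisible by $p$, and therefore $(1 - \zeta)(\theta - a)^{p-1}/p$ is an algebraic integer. Its component $(1 - \zeta)\theta^{p-1}/p$ is not. We have to show that such denominators do not occur in small integers.

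\section{Results}
\label{sec:results}

For a non-zero algebraic integer $\alpha$ with conjugates $\alpha^{(1)}, \ldots, \alpha^{(D)}$ and for $s > 0$, put
$$h_s(\alpha) = \frac{1}{s}\log\left(\frac{1}{D}\sum_{i = 1}^D \max(1, |\alpha^{(i)}|)^s\right).$$
This is non-decreasing in $s$. It tends to $h(\alpha)$ as $s \to 0$ and to $\log\house{\alpha}$ as $s \to \infty$.

\begin{theorem}
\label{thm:main}
Let $k$ be a number field and let $\Gamma \subset \Q^\times$ be a finitely generated group. There are constants $s, c > 0$, depending only on $k$ and $\Gamma$, with the following property. Let $\alpha \in k(\Gdiv) \setminus \Gdiv$ be a non-zero algebraic integer whose degree over $k(\mu)$ is one or a prime. Then
$$h_s(\alpha) \ge c.$$
\end{theorem}

The first consequence answers the question of the introduction.

\begin{corollary}
\label{cor:house}
Let $k$, $\Gamma$ and $c$ be as in Theorem \ref{thm:main}. For every prime $p$ and every $a \in \Gamma$, each non-zero algebraic integer $\alpha \in k(\mu, a^{1/p})$ with $\house{\alpha} < 1 + c$ belongs to $\Gdiv$.
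\end{corollary}

\begin{proof}
The degree of $\alpha$ over $k(\mu)$ is $1$ or $p$, and $h_s(\alpha) \le \log\house{\alpha} < c$.
\end{proof}

The second is a lower bound for the Weil height which does not involve the degree.

\begin{corollary}
\label{cor:height}
In the setting of Theorem \ref{thm:main} we have $h(\alpha) \ge c\,\house{\alpha}^{\,-s}$.
\end{corollary}

\begin{proof}
Let $H = \house{\alpha}$. For $1 \le x \le H$ we have $x^s \le 1 + sH^s\log x$. Averaging over the conjugates gives $h_s(\alpha) \le H^sh(\alpha)$.
\end{proof}

Theorem \ref{thm:main} rests on the following result on denominators.

\begin{theorem}
\label{thm:integral}
Let $B \ge 1$. Let $q$ be a prime large enough in terms of $\rho$ and $B$, and let $p$ be a prime large enough in terms of $\rho$, $B$ and $q$. Let $\theta$ be as in \eqref{eq:a}, and let $q \nmid m$. Assume that $\alpha, \beta \in \Q(\zeta_m, \theta)$ are algebraic integers with
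$$M(\alpha) \le B, \qquad M(\beta) \le B, \qquad \beta \equiv \alpha^q \pmod{q}.$$
Then all components of $\alpha$ are algebraic integers.
\end{theorem}

The congruence is the one used by Amoroso and Dvornicich \cite{ad}. In an abelian field a single automorphism acts as the $q$th power map modulo every prime above $q$, and the product formula then applies. In $\Q(\zeta_p, \theta)$ the Frobenius class of $q$ has $p$ elements, and that argument loses a factor of $p$. We therefore apply the congruence to the coefficients of $\alpha$, one at a time.

\section{Notation and conventions}

We write $\zeta_m$ for a primitive $m$th root of unity, and we keep $\zeta = \zeta_p$. The field $\F_p$ is identified with $\{0, 1, \ldots, p-1\}$ when convenient.

Let $q$ be a prime. An algebraic number is $q$-integral if it is integral at every place above $q$, and $\beta \equiv \gamma \pmod{q}$ means that $(\beta - \gamma)/q$ is $q$-integral. Such congruences are preserved by Galois conjugation. For $q \ne p$ they are also preserved by $\pi_y$, by \eqref{eq:resolvent}.

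The quantities $M(\alpha)$ and $h_s(\alpha)$ may be computed by averaging over the embeddings of any number field containing $\alpha$. Hence $\sqrt{M}$ satisfies the triangle inequality, and neither quantity changes when $\alpha$ is multiplied by a root of unity.

For $a$ as in \eqref{eq:a} and a prime $q$ we define the positive integers
$$g_y = \theta_y^p, \qquad n_y = \prod_{i = 1}^r \ell_i^{\lfloor q\{e_iy/p\} \rfloor},$$
so that $\theta_y^q = n_y\theta_{qy}$. All thresholds in the paper are independent of the exponents $e_i$.

\section{Background on heights and plane curves}

The following is a consequence of \cite[Theorem 1.1]{az}.

\begin{proposition}
\label{prop:az}
For every $D \ge 1$ there is $c(k, D) > 0$ such that $h(\alpha) \ge c(k, D)$ whenever $\alpha \notin \mu \cup \{0\}$ and $[L(\alpha) : L] \le D$.
\end{proposition}

The next lemma is a case of an observation of R\'emond (see \cite[Corollary 2.3]{pottmeyer}). We include the short proof.

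\begin{lemma}
\label{lem:dirichlet}
The height is bounded away from zero on $L^\times\Gdiv \setminus \Gdiv$.
\end{lemma}

\begin{proof}
Let $a_1, \ldots, a_n$ generate $\Gamma$, and let $\alpha = \gamma\prod_i |a_i|^{x_i}$ with $\gamma \in L^\times$ and $x_i \in \Q$. Fix an integer $Q$ with $\sum_i h(a_i) < Qc(k, 1)/2$. By Dirichlet's theorem there are integers $1 \le N \le Q^n$ and $N_i$ with $|Nx_i - N_i| \le 1/Q$. The element $\gamma^N\prod_i |a_i|^{N_i}$ of $L$ has height less than $Q^nh(\alpha) + c(k, 1)/2$. If $h(\alpha) \le c(k, 1)/(2Q^n)$, this element is a root of unity, and then $\alpha \in \Gdiv$.
\end{proof}

We need two facts on plane curves. The first is the bound of St\"ohr and Voloch \cite[Theorem 0.1]{sv}.

\begin{proposition}
\label{prop:sv}
Let $G \in \F_p[X, Y]$ be absolutely irreducible of degree $e$, where $2 \le e < p$. Then $G$ has at most $e(e + p - 1)/2$ zeros in $\F_p^2$.
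\end{proposition}

In \cite{sv} it is assumed that not every smooth point is a point of inflection. This holds here, as otherwise a general tangent would meet the curve with multiplicity at least $p > e$.

The second fact is classical (see \cite{egh}).

\begin{proposition}
\label{prop:ci}
Let $G, P \in \overline{\F}_p[X, Y]$ be coprime and non-constant, and let $z$ be a common zero. There is a polynomial of degree at most $\deg G + \deg P - 2$ which vanishes at all the other common zeros but not at $z$.
\end{proposition}

Indeed, let $\mathcal{I}$ be the ideal sheaf of the intersection in the projective plane. The Koszul resolution embeds $H^1(\mathcal{I}(n))$ in $H^2(\mathcal{O}(n - \deg G - \deg P))$, and the latter vanishes for $n \ge \deg G + \deg P - 2$.

\section{Proof of Theorem \ref{thm:main}}

In this section we assume Theorem \ref{thm:integral}. Enlarging $k$ replaces the degree of $\alpha$ over $L$ by one of its divisors, because $k(\Gdiv)/L$ is abelian. We may therefore take $k$ to be Galois over $\Q$.

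We pass from $k$ to $\Q$ by taking coordinates, as Dvornicich and Zannier do in \cite{dz}. Let $k_0 = k \cap \Q(\mu)$, say $k_0 \subset \Q(\zeta_{m_0})$. Let $\omega_1, \ldots, \omega_n$ be a basis of $k/k_0$ consisting of algebraic integers, and let $\omega_1^*, \ldots, \omega_n^*$ be the dual basis for the trace form. Choose a positive integer $\Delta$ such that all $\Delta\omega_i^*$ are algebraic integers, and put
$$B = 2\left(n\Delta\max_i \house{\omega_i^*}\right)^2.$$
By the Chebotarev density theorem there is an odd prime $q \nmid \Delta\rho m_0$ which splits completely in $k$ and is large enough for Theorem \ref{thm:integral}. Fix such a prime and put $s = 2q$.

Let $c > 0$ be small in terms of $k$, $\Gamma$ and $q$. Let $\alpha \in k(\Gdiv)$ be a non-zero algebraic integer with $h_s(\alpha) < c$ whose degree over $L$ is one or a prime. We must show that $\alpha \in \Gdiv$. We have
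\begin{equation}
\label{eq:small}
h(\alpha) < c, \qquad M(\alpha) < 2, \qquad M(\alpha^q) < 2.
\end{equation}
By Proposition \ref{prop:az} we may assume that the degree is a prime $p$ which is large in terms of $k$, $\Gamma$ and $q$. Take $\theta$ from Lemma \ref{lem:kummer}. Then $\alpha \in k(\zeta_m, \theta)$ for some multiple $m$ of $pm_0$.

Let $E = \Q(\zeta_m, \theta)$. Since $[k(\zeta_m) : \Q(\zeta_m)] = n$ is coprime to $p$, the $\omega_i$ form a basis of $kE/E$. Thus
$$\alpha = \sum_i \omega_i\alpha_i, \qquad \alpha_i = \Tr_{kE/E}(\omega_i^*\alpha),$$
and each $\Delta\alpha_i$ is an algebraic integer with $M(\Delta\alpha_i) \le B$.

We first reduce to the case $q \nmid m$ by the descent of \cite{ad}. Suppose that $q \mid m$ and that $k(\zeta_m, \theta) \ne k(\zeta_{m/q}, \theta)$. This extension is cyclic. Let $\sigma$ generate its Galois group, so that $\sigma\zeta_m/\zeta_m$ is a primitive $q$th root of unity. Applying \eqref{eq:resolvent} to $\Delta\alpha_i$ shows that
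$$\alpha = \sum_{i, y} \omega_i\theta_y\gamma_{i, y} \qquad \text{with} \qquad \Delta\rho p\,\gamma_{i, y} \in \Z[\zeta_m].$$
Each $\gamma_{i, y}^q$ is congruent modulo $q$ to an element of $\Z[\zeta_m^q]$, and $\sigma$ fixes this ring. Hence $\sigma\alpha^q \equiv \alpha^q \pmod{q}$. A non-zero number congruent to $0$ modulo $q$ has height at least $\log q$, while
$$h(\sigma\alpha^q - \alpha^q) \le 2qc + \log 2 < \log q.$$
So $\sigma\alpha/\alpha$ is a $q$th root of unity. After multiplication by a power of $\zeta_m$, which does not affect \eqref{eq:small}, the number $\alpha$ is fixed by $\sigma$. We may then replace $m$ by $m/q$. Repeating this, we reach $q \nmid m$.

Now write $\alpha^q = \sum_i \omega_i\beta_i$ with $\beta_i \in E$. As above, $\Delta\beta_i$ is an algebraic integer with $M(\Delta\beta_i) \le B$. Since $q$ splits completely in $k$, we have $\omega_i^q \equiv \omega_i \pmod{q}$, and so
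$$\sum_i \omega_i\beta_i \equiv \sum_i \omega_i\alpha_i^q \pmod{q}.$$
Multiplying by $\Delta\omega_i^*$ and taking traces gives $\Delta\beta_i \equiv \Delta\alpha_i^q \equiv (\Delta\alpha_i)^q \pmod{q}$.

By Theorem \ref{thm:integral}, the numbers $\Delta\pi_y(\alpha) = \sum_i \omega_i\pi_y(\Delta\alpha_i)$ are algebraic integers. So are the numbers $p\,\pi_y(\alpha)$, and $p \nmid \Delta$. Thus the components of $\alpha$ are algebraic integers. Lemma \ref{lem:parseval} now gives $\alpha \in L^\times\theta_y \subset L^\times\Gdiv$ for some $y$, and Lemma \ref{lem:dirichlet} gives $\alpha \in \Gdiv$.

\section{Proof of Theorem \ref{thm:integral}}

We deduce the theorem from the following statement on $\Z[\zeta]$, which is proved in Section \ref{sec:core}.

\begin{proposition}
\label{prop:core}
Let $A \ge 1$. Let $q$ be a prime large enough in terms of $\rho$ and $A$, and let $p$ be a prime large enough in terms of $\rho$, $A$ and $q$. Assume that $b_y, b'_y \in \Z[\zeta]$, $0 \le y < p$, satisfy the following conditions.
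\begin{itemize}
\item[(i)] $\sum_y \left(M(b_y) + M(b'_y)\right) \le Ap^2$.
\item[(ii)] $b'_y - n_yb_y$ is divisible by $q$ for all $y$.
\item[(iii)] $\sum_y \binom{y}{j}g_yb_y$ is divisible by $(1 - \zeta)^{p-2-j}$ for $0 \le j \le p - 2$.
\end{itemize}
Then every $b_y$ is divisible by $p$.
\end{proposition}

To pass from $\Z[\zeta_m]$ to $\Z[\zeta]$ we use an identity of Cassels \cite{cassels}. If $\ell \nmid m'$ is a prime and $\gamma_i \in \Q(\zeta_{m'})$, then
\begin{equation}
\label{eq:cassels}
(\ell - 1)\,M\left(\sum_{i = 0}^{\ell - 1} \gamma_i\zeta_\ell^i\right) = \sum_{i < j} M(\gamma_i - \gamma_j).
\end{equation}
This follows by expanding the square and summing over the conjugates of $\zeta_\ell$.

\begin{lemma}
\label{lem:projection}
Let $p \mid m$, and let $\beta_1, \ldots, \beta_N \in \Z[\zeta_m]$ with $p \nmid \beta_1$. There is a $\Z[\zeta]$-linear map $\phi : \Z[\zeta_m] \to \Z[\zeta]$ such that $p \nmid \phi(\beta_1)$ and $\sum_t M(\phi(\beta_t)) \le \sum_t M(\beta_t)$.
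\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $m/p$, and put $m' = m/\ell$. By induction it is enough to find a $\Z[\zeta_{m'}]$-linear map to $\Z[\zeta_{m'}]$ with these two properties.

If $\ell \mid m'$, then $1, \zeta_m, \ldots, \zeta_m^{\ell - 1}$ is a basis over $\Z[\zeta_{m'}]$, and $M(\sum_i \gamma_i\zeta_m^i) = \sum_i M(\gamma_i)$ as in Lemma \ref{lem:parseval}. Take a coordinate whose value at $\beta_1$ is not divisible by $p$.

If $\ell \nmid m'$, every element may be written as $\sum_{i < \ell} \gamma_i\zeta_\ell^i$ with $\gamma_i \in \Z[\zeta_{m'}]$, uniquely up to adding the same number to all $\gamma_i$. So the linear maps $\phi_{ij} = \gamma_i - \gamma_j$ are well defined. The $\gamma_i$ belonging to $\beta_1$ are not all congruent modulo $p$. Hence $p \nmid \phi_{ij}(\beta_1)$ for at least $\ell - 1$ pairs $i < j$. By \eqref{eq:cassels}, one of these pairs has $\sum_t M(\phi_{ij}(\beta_t)) \le \sum_t M(\beta_t)$.
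\end{proof}

Let $\alpha$ and $\beta$ be as in Theorem \ref{thm:integral}. We may assume that $p \mid m$ and $q \nmid \rho p$. Write
$$\rho p\,\alpha = \sum_y b_y\theta_y, \qquad \rho p\,\beta = \sum_y \tilde{b}_y\theta_y.$$
By \eqref{eq:resolvent}, $b_y = (\rho/\theta_y) \cdot p\,\pi_y(\alpha)$ lies in $\Z[\zeta_m]$, and so does $\tilde{b}_y$. Let $\sigma$ be the automorphism $\zeta_m \mapsto \zeta_m^q$ of $\Q(\zeta_m)$, and put $b'_y = \sigma^{-1}\tilde{b}_{qy}$. We check that conditions (i), (ii) and (iii) hold in $\Z[\zeta_m]$.

Condition (i) holds with $A = 2\rho^2B$, by Lemma \ref{lem:parseval} and since $\theta_y \ge 1$.

For (ii), we have
$$\sum_y \tilde{b}_y\theta_y \equiv (\rho p\,\alpha)^q \equiv \sum_y \sigma(b_y)n_y\theta_{qy} \pmod{q}.$$
The $\theta_y$ are units at the places above $q$. Applying $\pi_{qy}$ therefore gives $\tilde{b}_{qy} \equiv n_y\sigma(b_y) \pmod{q}$, as required.

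For (iii), consider
$$\Phi(Y) = \sum_{y = 0}^{p-1} b_y\frac{\theta_y}{\theta^y}Y^y.$$
At $\xi_i = \zeta^i\theta$ it takes the value $\rho p\,\tau^i\alpha$. Let $v$ be any valuation above $p$, with $v(p) = 1$. Then $v(\Phi(\xi_i)) \ge 1$, and $v(\xi_i - \xi_j) = 1/(p-1)$ for $i \ne j$. Moreover $v(\xi_i - a) \ge 1/p$, since $(\xi_i - a)^p \equiv a - a^p \equiv 0 \pmod{p}$. Newton's interpolation formula reads
$$\Phi(Y) = \sum_{n = 0}^{p-1} \delta_n\prod_{i < n}(Y - \xi_i), \qquad \delta_n = \sum_{i \le n} \frac{\Phi(\xi_i)}{\prod_{j \le n,\, j \ne i}(\xi_i - \xi_j)},$$
and here $v(\delta_n) \ge 1 - n/(p-1)$. So the coefficient of $(Y - a)^j$ in $\Phi$ has valuation at least
$$\min_{j \le n < p}\left(1 - \frac{n}{p-1} + \frac{n - j}{p}\right) = 1 - \frac{j+1}{p} > \frac{p - 2 - j}{p - 1}.$$
This coefficient is $a^{-j}\sum_y \binom{y}{j}(a^y\theta_y/\theta^y)b_y$. By Fermat's little theorem, applied to the rational number $\theta_y/\theta^y$, we have $a^y\theta_y/\theta^y \equiv a^y(\theta_y/\theta^y)^p = g_y \pmod{p}$. This proves (iii).

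Suppose that some $b_y$ is not divisible by $p$. Apply Lemma \ref{lem:projection} to the list of all $b_y$ and $b'_y$, with this one placed first. The images satisfy (i), (ii) and (iii) in $\Z[\zeta]$ and contradict Proposition \ref{prop:core}. So $p \mid b_y$ for all $y$, and $\rho\,\pi_y(\alpha) = (b_y/p)\theta_y$ is an algebraic integer. Since $p\,\pi_y(\alpha)$ is also one and $p \nmid \rho$, the theorem follows.

\section{Three lemmas on finite fields}

Condition (ii) is useful because the multipliers $n_y$ do not concentrate modulo $q$.

\begin{lemma}
\label{lem:spread}
Let $\epsilon > 0$. If $q$ is large enough in terms of $\rho$ and $\epsilon$, and $p > q^r$, then any residue class modulo $q$ contains $n_y$ for at most $\epsilon p$ values of $y$.
\end{lemma}

\begin{proof}
Put $x(y) = (\{e_iy/p\})_i \in [0, 1)^r$. These $p$ points are distinct, and two of them differ by less than $1/q$ in every coordinate. Taking a suitable multiple of their difference, we find $y_0 \in \F_p$ and $\nu \in \R^r$ with
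$$\nu \equiv x(y_0) \pmod{\Z^r}, \qquad 1/q \le \max_i |\nu_i| < 2/q.$$
Let $J = \lceil 2/\epsilon \rceil$. Call $y$ regular if $x(y) + j\nu \in [0, 1)^r$ for $0 \le j < J$. If $\nu_i \ne 0$, then $e_i \ne 0$, and the $i$th coordinate of $x(y)$ runs through the multiples of $1/p$. Hence at most $r(2Jp/q + 1) \le \epsilon p/2$ values of $y$ are not regular.

For regular $y$ we have $x(y + jy_0) = x(y) + j\nu$. The exponent vectors of the numbers $n_{y + jy_0}$, $0 \le j < J$, are then distinct, and they differ by at most $2J$ in each coordinate. The quotient of two of these numbers is thus a rational other than $1$ whose numerator and denominator are at most $\rho^{2J} < q$. So the numbers are pairwise incongruent modulo $q$.

Let $\mathcal{Y}$ be the set of $y$ with $n_y$ in a given class. Counting the pairs $(y, j)$ with $y + jy_0 \in \mathcal{Y}$ gives $J|\mathcal{Y}| \le p + J\epsilon p/2$, and so $|\mathcal{Y}| \le \epsilon p$.
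\end{proof}

Condition (iii) will give a function on $\F_p^2$ which is orthogonal to the polynomials of degree at most $p - 3$. Such functions are closely related to the codewords of the code generated by the lines of a projective plane. Sz\H{o}nyi and Weiner \cite[Theorem 4.2]{sw} showed that codewords of weight up to order $p^{3/2}$ are supported on few lines. We need a statement for supports of order $p^2$. Its proof uses the principle that points imposing dependent conditions accumulate on a curve of low degree (cf.\ \cite{ep}).

\begin{lemma}
\label{lem:lines}
Let $w : \F_p^2 \to \F_p$ have support $S$ with $1 \le |S| \le p^2/50$. Assume that $\sum_{z} w(z)P(z) = 0$ for every polynomial $P$ of degree at most $p - 3$. Then there are an integer $1 \le d \le \sqrt{2|S|}$ and disjoint sets $S_1, \ldots, S_d \subset S$ with the following properties.
\begin{itemize}
\item Each $S_i$ lies on a line and has at least $p - d$ points.
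\item If $t$ is an affine coordinate on this line, there are $F, G \in \F_p[X]$ of degree at most $d$ such that $G(t) \ne 0$ and $w = F(t)/G(t)$ on $S_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the non-zero polynomials in $\overline{\F}_p[X, Y]$ vanishing on $S$, choose one of least degree $d$. Evaluation on $S$ is injective in degree $d - 1$, so $d(d+1)/2 \le |S|$. Thus $1 \le d \le \sqrt{2|S|} \le p/5$.

Factor this polynomial as $G_1G_2$, where $G_1$ is any irreducible factor, say of degree $e$. By the minimality of $d$ the function $wG_2$ is not identically zero. Its support $S'$ lies on the curve $G_1 = 0$, and it is orthogonal to all polynomials of degree at most $p - 3 - d + e$.

We claim that a polynomial $P$ of degree at most $n = p - 1 - d$ which vanishes on $S'$ is divisible by $G_1$. If not, Proposition \ref{prop:ci} gives a polynomial of degree at most $e + n - 2 = p - 3 - d + e$ which is non-zero at exactly one point of $S'$. This contradicts the orthogonality.

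By the claim, and since $e \le d \le p/5$,
$$|S'| \ge \binom{n+2}{2} - \binom{n-e+2}{2} = \frac{e(2p + 1 - 2d - e)}{2} > \frac{e(e + p - 1)}{2} \ge e^2.$$
If the curve $G_1 = 0$ were not defined over $\F_p$, then $S'$ would also lie on its Frobenius conjugate, and B\'ezout's theorem would give $|S'| \le e^2$. So the curve is defined over $\F_p$, and Proposition \ref{prop:sv} forces $e = 1$.

Up to a constant, our polynomial is therefore a product of $d$ linear polynomials over $\F_p$. Let $S_1, \ldots, S_d$ be the corresponding sets $S'$. A point of $S_i$ is a zero of the $i$th factor and of no other factor, so these sets are disjoint.

On the line $G_1 = 0$, write $wG_2$ as a non-zero polynomial $F(t)$ of degree at most $p - 1$. It is orthogonal to $1, t, \ldots, t^{p-2-d}$. On the other hand, $\sum_t F(t)t^{p - 1 - \deg F}$ is the negative of its leading coefficient. Hence $\deg F \le d$. It follows that $|S'| \ge p - d$, and we take $G$ to be the restriction of $G_2$ to the line.
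\end{proof}

The last lemma shows that a rational function of moderate degree can rarely be represented by small integers.

\begin{lemma}
\label{lem:linear}
Let $C, W \ge 1$. There is $0 < \eta \le 1/20$ such that the following holds for large $p$ and $1 \le d \le \eta p$. Let $g : \F_p \to \F_p^\times$ be such that $g(t+1)/g(t)$ takes at most $W$ values. Let $R = F/G$, where $F, G \in \F_p[X]$ have degree at most $d$. Assume that for each $t$ in a set $\mathcal{T} \subset \F_p$ of size at least $9p/10$ there is an integer $f_t$ with
$$f_t^2 \le Cp/d, \qquad G(t) \ne 0, \qquad g(t)f_t = R(t) \text{ in } \F_p.$$
Then $R$ is a polynomial of degree at most one.
\end{lemma}

\begin{proof}
Put $H = \sqrt{Cp/d}$ and $N = \lceil \sqrt{6H} \rceil$. Then $N < p$ and $2N + 1 \le 8\sqrt{H}$. There are at least $p/2$ values of $t$ with $t, t+1, t+2 \in \mathcal{T}$. Since $(N+1)^3 > 6NH + 1$, for each such $t$ the pigeonhole principle gives integers $\lambda_0, \lambda_1, \lambda_2$, not all zero, with $|\lambda_i| \le N$ and $\sum_i \lambda_if_{t+i} = 0$. Thus
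\begin{equation}
\label{eq:recurrence}
\kappa_0R(t) + \kappa_1R(t+1) + \kappa_2R(t+2) = 0, \qquad \text{where } \kappa_i = \lambda_ig(t)/g(t+i).
\end{equation}
The vector $(\kappa_0, \kappa_1, \kappa_2) \in \F_p^3$ is non-zero and takes at most $512W^2H^{3/2}$ values. So one vector occurs for at least
$$\frac{p}{1024W^2H^{3/2}} = \frac{d\sqrt{H}}{1024W^2C}$$
values of $t$. As $H \ge \eta^{-1/2}$, this exceeds $3d$ if $\eta$ is small enough. The numerator of the left-hand side of \eqref{eq:recurrence} has degree at most $3d$. For this vector, \eqref{eq:recurrence} is therefore an identity of rational functions.

Suppose that $R$ has a pole in $\overline{\F}_p$. It has fewer than $p/2$ poles, so there is a pole $\xi$ such that neither $\xi + 1$ nor $\xi + 2$ is a pole. If $i$ is least with $\kappa_i \ne 0$, the left-hand side of \eqref{eq:recurrence} has a pole at $\xi - i$, which is impossible. So $R$ is a polynomial, of degree less than $p$. If its degree were at least two, then $R$ and its first two differences would be non-zero and of distinct degrees. They would be linearly independent, contrary to \eqref{eq:recurrence}.
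\end{proof}

\section{Proof of Proposition \ref{prop:core}}
\label{sec:core}

We expand the $b_y$ in powers of $\zeta$ and obtain a $p \times p$ array of integers. By (i) a typical entry is bounded. A congruence modulo a large fixed prime is a strong condition on bounded integers, and so (ii) makes most entries vanish. By (iii) the array is then concentrated on lines modulo $p$. Finally, the twist by $g_y$ prevents the entries along a line from being small enough.

Put $C = 60A$ and $W = 2^r$, take $\eta$ from Lemma \ref{lem:linear}, and put $\delta = \eta^2/2$. Assume that some $b_y$ is not divisible by $p$.

\medskip
\emph{Step 1: the array.} Write
$$b_y = \sum_{x = 0}^{p-1} f(x, y)\zeta^x, \qquad b'_y = \sum_{x = 0}^{p-1} f'(x, y)\zeta^x$$
with integer coefficients. By a row we mean the entries with a fixed $y$. Adding a constant to a row does not change the sum, so we may assume that all rows of $f$ and $f'$ have median zero.

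Let a row of $f$ have mean $\bar{f}$, and put $\Sigma = \sum_x (f(x, y) - \bar{f})^2$. By \eqref{eq:cassels} we have $\Sigma = (1 - 1/p)M(b_y)$. At least half of the entries are at distance at least $|\bar{f}|$ from the mean, so $p\bar{f}^2 \le 2\Sigma$. Hence $\sum_x f(x, y)^2 = \Sigma + p\bar{f}^2 \le 3M(b_y)$. The same holds for $f'$, and (i) gives
\begin{equation}
\label{eq:mass}
\sum_{x, y} \left(f(x, y)^2 + f'(x, y)^2\right) \le 3Ap^2.
\end{equation}

\medskip
\emph{Step 2: at most $\delta p^2$ entries of $f$ are non-zero.} Fix an integer $T \ge \sqrt{12A/\delta}$. Call a point $(x, y)$ large if $|f(x, y)| > T$ or $|f'(x, y)| > T$. By \eqref{eq:mass} there are at most $\delta p^2/4$ large points.

Call the row $y$ exceptional if $n_yu \equiv u' \pmod{q}$ for some integers $u, u'$ with $0 < |u| \le 2T$ and $|u'| \le 2T$. For $q > 2T$ this confines $n_y$ to at most $(4T+1)^2$ residue classes. By Lemma \ref{lem:spread}, there are at most $\delta p/2$ exceptional rows when $q$ is large.

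Consider a row which is not exceptional. By (ii), $f' - n_yf$ is constant modulo $q$ along it. Taking differences, we see that $f$ has the same value at all points of the row which are not large. If these points make up more than half of the row, their common value is the median, which is zero. Otherwise at least half of the row is large. In both cases the number of non-zero entries in the row is at most twice the number of its large points. Summing over all rows gives at most $\delta p^2/2 + \delta p^2/2$ non-zero entries.

\medskip
\emph{Step 3: a line with small entries.} Define $w : \F_p^2 \to \F_p$ by $w(x, y) = g_yf(x, y) \bmod p$. By our assumption $w \ne 0$. With $Z = \zeta - 1$ we have $\Z[\zeta]/(p) = \F_p[Z]/(Z^{p-1})$ and $\zeta^x = \sum_i \binom{x}{i}Z^i$. So (iii) says that
$$\sum_{x, y} w(x, y)\binom{x}{i}\binom{y}{j} = 0 \qquad \text{for } i + j \le p - 3.$$
These products of binomial coefficients span the polynomials of degree at most $p - 3$. Lemma \ref{lem:lines} therefore applies, with $d \le \sqrt{2\delta}\,p = \eta p$.

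The sets $S_1, \ldots, S_d$ are disjoint. By \eqref{eq:mass}, the sum of $f^2$ over one of them is at most $3Ap^2/d$. At most $p/20$ points of this set have $f^2 > Cp/d$. We discard them and are left with at least $p - d - p/20 \ge 9p/10$ points on a line.

If the line is a row, say $y = y_0$, we use the coordinate $t = x$ and put $g(t) = g_{y_0}$. Otherwise we use $t = y$ and put $g(t) = g_t$. In the second case $g(t+1)/g(t)$ takes at most $2^r$ values, because $\theta_1\theta_t/\theta_{t+1}$ is a positive divisor of $\rho$. Let $\mathcal{T}$ be the set of coordinates of the remaining points, and let $f_t$ be the entry at $t$. Lemma \ref{lem:linear} gives a polynomial $R \in \F_p[X]$ of degree at most one such that
\begin{equation}
\label{eq:line}
g(t)f_t = R(t) \ne 0 \text{ in } \F_p \quad \text{and} \quad |f_t| \le \sqrt{Cp} \qquad \text{for all } t \in \mathcal{T}.
\end{equation}

\medskip
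\emph{Step 4: the line is not a row.} Suppose that it is. If $R$ had degree one, the $f_t$ would be at least $9p/10$ distinct integers, contrary to the bound in \eqref{eq:line}. So $R$ is constant. Then the $f_t$ are congruent modulo $p$, and hence equal. Thus one non-zero value fills more than half of a row with median zero, which is impossible.

\medskip
\emph{Step 5: the contradiction.} Consider the group of real numbers $z$ such that $z^p$ is a rational number with numerator and denominator prime to $p$. The map $\chi(z) = z^p \bmod p$ is a homomorphism from this group to $\F_p^\times$. On rational numbers it is reduction modulo $p$, and $\chi(\theta_y) = g_y$.

There are $p$ numbers $\theta_y$ and only $p - 1$ possible values of $\chi$. Hence $\chi(\theta_y/\theta_{y'}) = 1$ for some $y \ne y'$. Write $\theta_y/\theta_{y'} = U_0/V_0$, where $U_0$ collects the primes with positive exponent and $V_0$ those with negative exponent. Exchanging $y$ and $y'$ if necessary, we have $1 \le V_0 < U_0 < \rho$. Let $n$ be the largest integer with $U_0^n \le p^{1/5}$, and put
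$$U = U_0^n, \qquad V = V_0^n, \qquad \Lambda = U/V, \qquad u = n(y - y') \in \F_p.$$
Then $U^p$ and $V^p$ are coprime integers, $\Lambda$ is a rational multiple of $\theta_u$, and
$$\chi(\Lambda) = 1, \qquad V \le U, \qquad p^{1/5}/\rho < U \le p^{1/5}.$$

Since $|\mathcal{T}| \ge 9p/10$, there is $t$ with $t + iu \in \mathcal{T}$ for $0 \le i \le 4$. Put
$$z_i = f_{t + iu}\,\theta_{t + iu}, \qquad x_i = \frac{z_i}{\Lambda^i\theta_t}.$$
The $z_i$ are non-zero algebraic integers with $|z_i| \le \rho\sqrt{Cp}$. The $x_i$ are rational, and by \eqref{eq:line} the reduction of $x_i$ modulo $p$ is $\chi(x_i) = R(t + iu)/g_t$. As $R$ has degree at most one,
$$x_i - 2x_{i+1} + x_{i+2} \equiv 0 \pmod{p} \qquad \text{for } i = 0, 1, 2.$$
Now consider
$$D_i = U^2z_i - 2UVz_{i+1} + V^2z_{i+2} = U^2\Lambda^i\theta_t\,(x_i - 2x_{i+1} + x_{i+2}).$$
The first expression shows that $D_i$ is an algebraic integer. The second then shows that $D_i^p$ is a rational integer divisible by $p^p$. But $|D_i| \le 4\rho\sqrt{C}\,p^{9/10} < p$, so $D_i = 0$.

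Thus $x_0, \ldots, x_4$ is an arithmetic progression. In particular $x_4 = 4x_1 - 3x_0$, that is,
$$V^4z_4 = U^3(4Vz_1 - 3Uz_0).$$
So $V^4z_4/U^3$ is an algebraic integer, and $U^{3p}$ divides the rational integer $V^{4p}z_4^p$. By coprimality $U^{3p}$ divides $z_4^p$. Hence
$$p^{3/5}/\rho^3 < U^3 \le |z_4| \le \rho\sqrt{Cp},$$
which is false for large $p$. This proves Proposition \ref{prop:core}, and with it Theorems \ref{thm:integral} and \ref{thm:main}.

\begin{remark}
Two of the limits of the method can be seen in Step 2, which needs typical entries of both $f$ and $f'$ to be bounded. The bound for $f'$ comes from $M(\alpha^q)$. The Weil height does not control this quantity, since a few conjugates may be very large, and this is why Theorem \ref{thm:main} involves $h_s$. The bound also uses the fact that there are $p^2$ coefficients, all with denominator $p$. With two independent $p$th roots there are $p^3$ coefficients with denominator $p^2$. The same computation then bounds a typical entry only by $O(\sqrt{p})$, and a congruence modulo a fixed prime no longer forces it to vanish.
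\end{remark}

\end{document}
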